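\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\ovw}{\mathsf{OVW}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
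\numberwithin{equation}{section}

\title[Ramsey's theorem for pairs and ordered variable words]{Ramsey's theorem for pairs does not prove\\ the Ordered Variable Word theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ordered Variable Word theorem of Carlson and Simpson is the pigeonhole principle behind the Dual Ramsey theorem. Friedman, Simpson and Montalb\'an asked which axioms it requires. Recent work has shown that its computability-theoretic and first-order behavior is very close to that of Ramsey's theorem for pairs. We prove that it does not follow from Ramsey's theorem for pairs and weak K\"onig's lemma, even for two letters and two colors, and even in $\omega$-models. Together with a theorem of Liu and Patey, this makes the two theorems incomparable. The main tool is a dimension-free Ramsey theorem, proved by analytic continuation.
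\end{abstract}

\maketitle

\section{Introduction}

Carlson and Simpson~\cite{CS} derived their Dual Ramsey theorem from an infinite form of the Hales--Jewett theorem. This paper compares that principle with Ramsey's theorem itself.

\begin{definition}[Ordered variable word]
An \emph{ordered variable word} over a finite alphabet $A$ is an infinite sequence $V$ of letters and variables $x_0,x_1,\dots$ in which every variable occurs, and the last occurrence of $x_k$ precedes the first occurrence of $x_{k+1}$. The positions $s_k$ of the first occurrences of the $x_k$ are the \emph{levels} of $V$. For $\bar a\in A^k$, the word $V(\bar a)\in A^{s_k}$ is obtained from $V\uh s_k$ by writing $a_j$ in place of each $x_j$.
\end{definition}

\begin{statement}[Ordered Variable Word theorem]
$\ovw(a,r)$ says that for every $r$-coloring of the words over an alphabet of size $a$, there is an ordered variable word $V$ such that all the words $V(\bar a)$ have the same color.
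\end{statement}

\begin{statement}[Ramsey's theorem]
$\rt^n_r$ says that every $r$-coloring of $[\Nb]^n$ is constant on $[H]^n$ for some infinite set $H$.
\end{statement}

\subsection{Reverse mathematics}
We use the standard systems $\rca$, $\wkl$ and $\aca$, based on computable comprehension, weak K\"onig's lemma and arithmetic comprehension~\cite{Simpson}. An \emph{$\omega$-model} is a model whose integers are standard. A separation by an $\omega$-model is therefore unaffected by the addition of induction axioms.

The strength of the Carlson--Simpson theorems appears in the problem lists of Friedman and Simpson~\cite{FS} and of Montalb\'an~\cite{Mon}. Liu, Monin and Patey~\cite{LMP} proved $\ovw(2,r)$ from arithmetic comprehension, and Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} treated all alphabets. Liu and Patey~\cite{LP} showed that computable instances have low$_2$ solutions, and built an $\omega$-model of the theorem in which $\rt^2_2$ fails. Patey~\cite{Patey}, improving on Le Hou\'erou and Patey~\cite{LHP}, proved that it is $\Pi^1_1$-conservative over $\rca+\mathsf{B}\Sigma^0_2$. The low$_2$ bound and the conservation theorem also hold for $\rt^2_2$; see~\cite{CJS} and the introduction of~\cite{Patey}.

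As for lower bounds, Miller and Solomon~\cite{MS} showed that $\wkl$ does not prove $\ovw(2,2)$, and Liu, Monin and Patey~\cite{LMP} gave a computable instance all of whose solutions have DNC degree relative to $\emptyset'$. Both facts are true of $\rt^2_2$ as well. The closest earlier separation is due to Erhard~\cite{Erhard}, who showed that the restriction of $\rt^2_2$ to stable colorings does not imply the Ordered Variable Word theorem over $\rca$. These results leave open the possibility that $\ovw(2,2)$ is a consequence of Ramsey's theorem for pairs. Our main result rules this out.

\begin{theorem}\label{thm:main}
There is an $\omega$-model of $\wkl+\forall r\,\rt^2_r$ in which $\ovw(2,2)$ fails.
\end{theorem}

The failure persists if each level of the variable word is allowed its own color. Since $\rt^3_2$ implies $\aca$~\cite{Simpson}, Theorem~\ref{thm:main} and the results of~\cite{ALMP,LP} give the position of the Ordered Variable Word theorem in the Ramsey hierarchy.

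\begin{corollary}
Let $a,r\ge2$. Then $\wkl+\rt^n_2$ proves $\ovw(a,r)$ if and only if $n\ge3$. Over $\rca$, the statements $\ovw(a,r)$ and $\rt^2_2$ are incomparable, even in $\omega$-models.
\end{corollary}

The obstacle to a direct diagonalization is that any finitely many instances of $\ovw(2,2)$ have a common solution. Our instance presents, one after another, a large family of colorings of a finite cube $Z$ of words. Each application of $\rt^2_2$ cuts this family down to a homogeneous subfamily, whose size may be tiny compared with $Z$. We show that the subfamily can be made to follow a prescribed pattern outside a set of points whose size does not depend on $Z$. A variable word with many variables cannot stay inside so small a set.

Several ideas are borrowed. For products of functions of one row of a random matrix, dimension-free results under pairwise independence are due to Mossel~\cite{Mossel}; we need functions of two rows. The Cauchy--Schwarz step in Section~\ref{sec:analytic} is in the style of Babai, Nisan and Szegedy~\cite{BNS}. Exploiting the vanishing of a polynomial acceptance probability near an endpoint is familiar from communication complexity~\cite{KSW}. Section~\ref{sec:ramsey} is modeled on the restricted online Ramsey games of~\cite{GHK}. The forcing is the usual one for $\rt^2_2$~\cite{SS,CJS}.

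\subsection{Organization of the paper}
Section~\ref{sec:analytic} proves an analytic estimate on random matrices, and Section~\ref{sec:ramsey} derives the dimension-free Ramsey theorem from it. In Section~\ref{sec:trees} we use this theorem to find a class of finite trees which survives applications of $\rt^2_2$. Section~\ref{sec:instance} builds the instance from these trees, and Section~\ref{sec:model} builds the model.

\subsection{Notation}
For an interval $I$, $2^I$ is the set of binary words indexed by $I$. The variable $x_k$ of $V$ \emph{lies in} $I$ if $[s_k,s_{k+1})\subseteq I$. We write $\varepsilon$ for the empty string, $\delta_a$ for a point mass, $\lambda g$ for the integral of $g$ against $\lambda$, and $[\varphi]\in\{0,1\}$ for the truth value of $\varphi$. We fix a nonprincipal ultrafilter $\Ucal$ on $\Nb$. By Montel's theorem, the $\Ucal$-limit of uniformly bounded holomorphic functions is holomorphic, and its Taylor coefficients are the limits of theirs.

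\section{An analytic estimate for random matrices}\label{sec:analytic}

A \emph{layer} consists of a finite alphabet $\Omega$ with a probability measure $\mu$ of full support, a graph $H$ on a finite set $U$, and a finite set $Z$ of columns. We assume $|\Omega|,|U|\ge2$. A \emph{matrix} is an element $y\in\Omega^{U\times Z}$, with rows $y_u$. An \emph{$H$-event} is a conjunction of conditions, each involving one row or two adjacent rows. A \emph{test} on several layers is a function of one matrix per layer which, when all matrices but one are fixed, is a convex combination of indicators of $H$-events of the remaining layer. In all our random matrices, the columns of all layers are independent.

A \emph{law} is a probability measure on $\Omega^U$ whose one-dimensional marginals are $\mu$. Its \emph{label} at a pair $(u,v)$ is its marginal on that pair minus $\mu\otimes\mu$. A law is \emph{$H$-independent} if its labels on the edges of $H$ are zero. To \emph{resample} a coordinate is to replace it by an independent sample of $\mu$. Let $N_t$ be the operator on measures which resamples each coordinate independently with probability $t$. Let $R$ be the operator which resamples a random set $I$ of coordinates, where $I$ is empty with probability $1/2$ and is otherwise a uniformly random pair.

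Both operators preserve the space of signed measures whose marginals on vertices and edges vanish. Moreover $R$ is invertible on this space: it is the mean of the identity and an average of commuting projections, so its eigenvalues are at least $1/2$.

Given laws $\pi,\pi'$ and $q\in[0,1]^U$, define a law $M_q(\pi,\pi')$ as follows. Draw $v$ from $\pi$ and $v'$ from $\pi'$ independently. Independently for each $u$, keep $v'_u$ with probability $q_u$ and $v_u$ otherwise. Then apply $R$. We write $M_t$ when all $q_u$ equal $t$, so that $M_0=R\pi$ and $M_1=R\pi'$.

\begin{theorem}\label{thm:analytic}
Consider a test on finitely many layers. For every column $z$ of every layer, let $\pi_z,\pi'_z$ be $H$-independent laws. Let the polynomial $P(t)$ be the expectation of the test when each column $z$ has law $M_t(\pi_z,\pi'_z)$. Then $|P|\le C$ on a connected open neighborhood $\Ocal\subseteq\mathbb C$ of $[0,1]$, where $C$ and $\Ocal$ depend only on the measures $\mu$ and the sets $U$.
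\end{theorem}

The point is that $C$ and $\Ocal$ do not depend on the number of columns. We first treat products of functions of single rows.

\begin{lemma}\label{lem:vertex}
For all $\mu$, $m$ and $\beta>0$ there is $\eta>0$ with the following property. Call a complex measure $\lambda$ on $\Omega^m$ \emph{good} if its one-dimensional marginals are $\mu$ and
\[
\|\lambda-\Eb[L_1\otimes\dots\otimes L_m]\|_1\le\eta
\]
for some jointly distributed random measures $L_s$ such that $L_s$ is always $\mu$ or a point mass, $\Eb L_s=\mu$, and $\Pr(L_s=\mu)\ge\beta$. If $\lambda_z$ is good for every $z\in Z$ and $g_1,\dots,g_m:\Omega^Z\to[0,1]$, then
\[
\Big|\int\prod_s g_s(y_s)\,d\bigotimes_z\lambda_z\Big|\le1.
\]
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Put $p=2m$. We show that a good $\lambda$ can be written as $\Eb[\bigotimes_sL'_s]$, where the random complex measures $L'_s$ satisfy
\begin{equation}\label{eq:contract}
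\Eb|L'_sg|^p\le\mu|g|^p\qquad\text{for all }g:\Omega\to\mathbb C.
\end{equation}
This suffices. Choose such representations independently for the columns $z$. Applying \eqref{eq:contract} one column at a time gives $\Eb|(\bigotimes_zL'_{s,z})g_s|^p\le1$. The integral in the statement equals $\Eb\prod_s(\bigotimes_zL'_{s,z})g_s$, so H\"older's inequality bounds it by $1$.

Let $\lambda^0=\Eb[\bigotimes_s L_s]$ and write $\lambda=(1-\eta)\lambda^0+\eta\lambda^1$. Then $\lambda^1$ has marginals $\mu$ and norm at most $2$. Normalize $\mu|g|^p=1$, so that $\mu|g|^2\ge\min\mu$. Then
\[
\Eb|L_sg|^p=1-\Pr(L_s=\mu)(1-|\mu g|^p)\le1-c\Var g
\]
with $c=\beta(\min\mu)^{m-1}$, because $1-|\mu g|^{p}\ge(\mu|g|^2)^m-|\mu g|^{2m}\ge(\mu|g|^2)^{m-1}\Var g$.

Next expand $\lambda^1=\sum_a\lambda^1(a)\bigotimes_s(\mu+(\delta_{a_s}-\mu))$. The terms with exactly one factor $\delta_{a_s}-\mu$ sum to zero. Hence
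\[
\lambda^1=\mu^m+\sum_{|S|\ge2}\ \sum_a\lambda^1(a)\bigotimes_{s\in S}(\delta_{a_s}-\mu)\otimes\bigotimes_{s\notin S}\mu.
\]
Pick one of the $M$ pairs $(S,a)$ in this sum uniformly. Fix $\kappa$ with $\kappa^{|S|}=M\lambda^1(a)$, and pick an $|S|$th root of unity $\omega$ uniformly. Put $\xi_s=\omega\kappa(\delta_{a_s}-\mu)$ for $s\in S$, and $\xi_s=0$ otherwise. Then $\lambda^1=\Eb[\bigotimes_s(\mu+\xi_s)]$. Each $\xi_s$ is bounded and has mean zero and total mass zero. Taylor's formula therefore gives
\[
\Eb|\mu g+\xi_sg|^p\le1+C'\Var g,
\]
where $C'$ depends only on $\mu$ and $m$. Use the vector $(L_s)$ with probability $1-\eta$ and the vector $(\mu+\xi_s)$ with probability $\eta$. Then \eqref{eq:contract} holds as soon as $\eta C'\le(1-\eta)c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Give every vertex $u$ of every layer its own parameter $q_u$, and let $P(q)$ be the resulting polynomial. We first show that $|P(q)|\le1$ when one parameter $q_u$ is complex and close enough to $[0,1]$, and the others are in $[0,1]$.

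By conditioning and convexity, we may assume that there is one layer and that the test is an $H$-event. Let $K=|U|$. For a column $z$, let $h_z$ record $v$, $v'$, $I$ and the final entries in the rows other than $u$. Its distribution does not involve $q_u$. Given $h_z$, the weight of the entry $b$ in row $u$ is
\[
k(b\mid h_z)=\begin{cases}\mu(b)&\text{if }u\in I,\\ q_u[v'_u=b]+(1-q_u)[v_u=b]&\text{otherwise.}\end{cases}
\]
Thus, for suitable indicator functions $G'$, $f$ and $f_s$,
\[
P(q)=\Eb_h\Big[G'(h)\sum_{x\in\Omega^Z}f(x)\prod_zk(x_z\mid h_z)\prod_{s\sim u}f_s(y_s,x)\Big],
\]
where $s\sim u$ ranges over the neighbors of $u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
|P(q)|^2\le\sum_{x,x'}\Big|\int\prod_{s\sim u}f_s(y_s,x)f_s(y_s,x')\,d\bigotimes_z\Lambda_{z,x_z,x'_z}\Big|.
\end{equation}
Here $\Lambda_{z,b,b'}$ is the distribution of $(y_s(z))_{s\sim u}$ weighted by $k(b\mid h_z)\overline{k(b'\mid h_z)}$. Since $\Pr(u\in I)=1/K$, its total mass is
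\[
m(b,b')=(1-\sigma)\mu(b)\mu(b')+\sigma\mu(b)[b=b'],\qquad \sigma=(1-1/K)(|q_u|^2+|1-q_u|^2).
\]
Near $[0,1]$ we have $\sigma\le1-1/(2K)$. So $m$ is a probability measure on $\Omega^2$, bounded below by $(\min\mu)^2/(2K)$.

We check that $\Lambda_{z,b,b'}/m(b,b')$ is good. The weight depends only on $(v_u,v'_u,I)$. By $H$-independence, $y_s(z)$ is independent of this triple for each $s\sim u$, so the marginals are $\mu$. If $q_u\in[0,1]$, the measure is a mixture of products $\bigotimes L_s$, where $L_s=\mu$ for $s\in I$ and $L_s$ is a point mass otherwise. In this mixture the event $I=\{u,s\}$ has weight at least $\beta=(\min\mu)^2/K^2$. Finally, the measure is Lipschitz in $q_u$ near $[0,1]$, with a constant depending only on $\mu$ and $K$. So it is good throughout a fixed neighborhood of $[0,1]$. By Lemma~\ref{lem:vertex}, the right side of \eqref{eq:cs} is at most $\sum_{x,x'}\prod_zm(x_z,x'_z)=1$.

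We finish with Bernstein's classical argument on separate analyticity. Let $r$ be the total number of parameters and substitute $q_u=(1+\cos\theta_u)/2$. We get a trigonometric polynomial which, for a fixed $\delta>0$, is bounded by $1$ whenever one $\theta_u$ has imaginary part at most $\delta$ in absolute value and the others are real. Shifting a contour shows that its Fourier coefficient at $k\in\mathbb Z^r$ has modulus at most $e^{-\delta\max_u|k_u|}\le e^{-\delta\|k\|_1/r}$. Hence it is bounded by $C=\sum_ke^{-\delta\|k\|_1/(2r)}$ when all $|\operatorname{Im}\theta_u|<\delta/(2r)$. Let $\Ocal$ be the image of this strip.
\end{proof}

The following consequence lets us change a law almost freely, provided that the labels on the edges are kept. Fix $\mu$, $H$ and a finite set $X$. For each $n$, fix a set of columns with a map to $X$, and a test on this layer. For a family $\nu=(\nu_x)_{x\in X}$ of laws, let $\langle\nu\rangle$ be the $\Ucal$-limit of the expectations of these tests, when the columns over $x$ have law $\nu_x$.

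\begin{corollary}\label{cor:transfer}
Let $\nu,\nu'$ be families of laws of full support with the same labels on the edges of $H$. If $\langle\nu\rangle>0$, then there are families $\nu''$ arbitrarily close to $\nu'$, with these same labels, such that $\langle\nu''\rangle>0$.
\end{corollary}

\begin{proof}
We omit the index $x$. Put $\Delta=\nu'-\nu$ and $\Delta^t=RN_tR^{-1}\Delta$. The marginals of $\Delta^t$ on vertices and edges vanish, $\Delta^0=\Delta$, and $\Delta^1=0$. Choose $\beta>0$ with $\nu,\nu'\ge2\beta\mu^U$, and an integer $M$ such that $\pi=\mu^U+R^{-1}\Delta/(\beta M)$ is nonnegative. Then $\pi$ is an $H$-independent law.

Suppose $\lambda\ge\beta\mu^U$ is a family of laws with $\langle\lambda\rangle>0$. We have the mixture
\[
\lambda+\Delta^t/M=(\lambda-\beta\mu^U)+\beta M_t(\pi,\mu^U).
\]
Condition on which columns are drawn from the first summand, and on their values. Theorem~\ref{thm:analytic} applies to the remaining columns. So $t\mapsto\langle\lambda+\Delta^t/M\rangle$ extends holomorphically to $\Ocal$. It is nonnegative on $[0,1]$ and positive at $1$, hence positive for arbitrarily small $t$. Starting from $\nu$, make $M$ such moves, each with $t$ small enough.
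\end{proof}

\section{A dimension-free Ramsey theorem}\label{sec:ramsey}

From now on $\Omega=\{-1,0,1\}$. We think of $0$ as ``undefined''. For $0<p\le1/2$, let $\mu_p(\pm1)=p/2$ and $\mu_p(0)=1-p$.

\begin{definition}
Let $X$ be finite and nonempty. Let $S(X,p)$ be the set of $t\in\Omega^{X\times\{1,\dots,J\}}$ such that each $t(x,\cdot)$ has at most $2pJ$ nonzero entries. Here $J$ is least such that $2pJ\ge1$ and this set has measure at least $1/2$ for the product of copies of $\mu_p$.

Given a map $z\mapsto\bar z$ from $Z$ to $X$, an injection $e:S(X,p')\to S(Z,p)$ is an \emph{$E$-embedding} if the following holds for every $z\in Z$ outside a set of at most $E$ \emph{exceptional} points. For every $j$ there are $j'$ and a sign $\sigma$ such that
\[
e(t)(z,j)=\sigma\,t(\bar z,j')
\]
for all but at most four of the $t$ with $t(\bar z,j')\ne0$.

A \emph{step} is a triple $(p,X^0,X^1)$ with a map $X^1\to X^0$. Its \emph{targets} are $T^0=S(X^0,p^0)$ and $T^1=S(X^1,p^1)$, where $p^0=10^{-5}p^2$ and $p^1=p^0/|T^0|^2$.
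\end{definition}

\begin{theorem}\label{thm:ramsey}
For all steps $(p_i,X_i^0,X_i^1)$, $1\le i\le h$, and every $r$, there is $E$ with the following property. Let $Z_i\to X_i^1$ be maps with $Z_i$ finite and $|Z_i|>E$. Put $S=\prod_iS(Z_i,p_i)$, and let $g:S\to r$ and $f:[S]^2\to2$. Then $g$ is constant on a nonempty set $Y\subseteq S$ such that, for every $i\le h$ and every initial segment $\rho$ of length $i-1$ of an element of $Y$, there is a color $d<2$ satisfying:
\begin{enumerate}
\item the $i$th coordinates of the elements of $Y$ extending $\rho$ form the range of an $E$-embedding of $T_i^d$;
\item any two elements of $Y$ which extend $\rho$ and differ in coordinate $i$ have $f$-color $d$.
\end{enumerate}
\end{theorem}

We begin with a lemma which supplies the laws used in the proof. Fix a step, let $\mu=\mu_p$, and let $T=T^d$ and $x\in X^d$. A column $v\in\Omega^T$ is \emph{valid at $x$} if there are $j$ and a sign $\sigma$ such that $v_t=\sigma t(x,j)$ whenever $t(x,j)\ne0$. A law is valid if it is supported on valid columns. Labels are $3\times3$ matrices with zero row and column sums, and we give this space the maximum norm. A system of labels, one for each pair from $T$, is \emph{admissible for $T$ at $x$} if it is interior to the set of label systems of valid laws.

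The operator $N_\tau$ multiplies labels by $(1-\tau)^2$. So for all small $\tau>0$, an admissible system is the label system of $N_\tau\nu$ for some valid law $\nu$. In particular it is realized by a law of full support.

\begin{lemma}\label{lem:windows}
Let $\gamma=p^2/200$. For each $x\in X^0$ and each pair from $T^0$ there is an open set of labels of norm less than $\gamma/4$, closed under transposition and called the \emph{window} of the pair at $x$, such that:
\begin{enumerate}
\item A system whose labels lie in their windows at $x$, except possibly for one label of norm at most $\gamma/4$, is admissible for $T^0$ at $x$.
\item For every window $W$ and every $x'\in X^1$, some system admissible for $T^1$ at $x'$ has all its labels in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=T^d$, $x\in X^d$ and $\theta=2p^d$. Choose $j$ and $\sigma$ uniformly and put $\xi_t=\sigma t(x,j)$. Change zero entries to uniform signs, independently and with suitable probabilities, so that $\Pr(\xi_t\ne0)=\theta$ for all $t$. The vectors $\xi$ and $-\xi$ have the same distribution. Let $\upsilon=(\delta_1+\delta_{-1})/2$ and $\tilde\mu=(\mu-\theta\upsilon)/(1-\theta)$. The atoms of $\tilde\mu$ have mass at least $p/4$. Take a random vector $b\in\Omega^T$ with marginals $\tilde\mu$, independent of $\xi$. Put $v_t=\xi_t$ if $\xi_t\ne0$, and $v_t=b_t$ otherwise. The distribution of $v$ is a valid law.

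If $b$ has labels $a_{st}$ with respect to $\tilde\mu$, then $v$ has labels $\beta_{st}+\omega_{st}a_{st}$, where $\omega_{st}=\Pr(\xi_s=\xi_t=0)\ge1-2\theta$ and
\[
\beta_{st}=\tfrac14\Eb[\xi_s\xi_t]\,(\delta_1-\delta_{-1})^{\otimes2}+\Cov(\xi_s^2,\xi_t^2)\,(\upsilon-\tilde\mu)^{\otimes2}.
\]
Indeed, the distribution of $v_t$ given $\xi$ is $\mu+\xi_t(\delta_1-\delta_{-1})/2+(\xi_t^2-\theta)(\upsilon-\tilde\mu)$, and the mixed terms vanish by symmetry. Thus $\beta_{st}$ is symmetric, of norm at most $2\theta$.

The systems $(a_{st})$ available for $b$ form a convex set. Since $3\gamma\le(p/4)^2$, this set contains every system with a single nonzero label, of norm at most $3\gamma$. By averaging, it contains every system with all labels of norm at most $3\gamma/|T|^2$. It also contains the constant system $a$, when $a$ is symmetric positive semidefinite of norm at most $3\gamma$. To see this, write $a=\phi_1^{\otimes2}+\phi_2^{\otimes2}$, where each $\phi_l$ has sum zero and entries bounded by $\sqrt{3\gamma}\le p/8$. Choose two independent uniform signs, and sample the $b_t$ independently from $\tilde\mu\pm\phi_1\pm\phi_2$. Averaging the three kinds of systems, we find that
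\begin{equation}\label{eq:admissible}
\beta_{st}+\omega_{st}(a+a'_{st}+a''_{st})
\end{equation}
is admissible whenever $a$ is symmetric positive semidefinite of norm at most $\gamma$, at most one $a'_{st}$ is nonzero and has norm at most $\gamma$, and all $\|a''_{st}\|<\gamma/|T|^2$.

Let $a_*$ be $\gamma/10$ times the orthogonal projection onto the vectors of sum zero. For $T^0$ we have $\theta=\gamma/250$. So $\beta_{st}+\omega_{st}a_*$ is symmetric positive semidefinite, of norm at most $\gamma/8$. Let the window be the open ball of radius $\gamma/(20|T^0|^2)$ around it. Item (1) follows from \eqref{eq:admissible} with $a=a_*$. For item (2), apply \eqref{eq:admissible} to $T^1$, with $a$ the center of $W$ and $a'=a''=0$. The resulting labels are within $4\theta=4\gamma/(250|T^0|^2)$ of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Suppose that no $E$ works, and fix a counterexample for each $E=n$. Let $A_n$ be a color class of its coloring $g$ of product measure at least $2^{-h}/r$. Layer $i$ has the measure $\mu_{p_i}$. Its columns are the coordinates $(z,j)$ of $S(Z_i,p_i)$, mapped to $X^1_i$ through $z$.

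\smallskip\noindent\emph{Diagrams.}
A \emph{diagram} consists of disjoint finite sets $U_1,\dots,U_h$ of vertices, a set of \emph{leaves} in $\prod_iU_i$, and edges between leaves, each with a height $i\le h$ and a color $d<2$. Two distinct vertices of $U_i$ are adjacent if they are coordinates of two joined leaves. A matrix in each layer assigns a tuple of rows to each leaf. These matrices \emph{realize} the diagram in the $n$th counterexample if every leaf receives a tuple in $A_n$, and the ends of every edge of height $i$ and color $d$ receive tuples which differ in coordinate $i$ and have $f$-color $d$. The indicator of this event is a test.

We start with one leaf and grow a tree in $h$ stages. Before stage $i$, the leaves are the branches of a tree which splits only in coordinates less than $i$. Any two leaves are joined by an edge whose height is the first coordinate where they differ. A family of laws has been fixed in each layer below $i$. With product laws in the other layers, the $\Ucal$-limit of the probability of realization is positive.

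During stage $i$, the layers below $i$ do not change, and the layers above $i$ always carry product laws. Each adjacent pair in layer $i$ is given a label for each $x\in X_i^1$; initially these labels are zero. A family of laws in layer $i$ \emph{fits} the diagram if it has full support and has these labels. The diagram is \emph{positive} if the limit probability of realization is positive for some fitting family. Three operations preserve positivity.

\begin{itemize}
\item \emph{Deletion.} Pass to a subdiagram.
\item \emph{Duplication.} Let $B$ be a set of vertices containing the layers below $i$. Take $K$ copies of the labeled diagram and identify them along $B$. Make the copies conditionally independent given the rows in $B$. By Jensen's inequality, the new probability is at least the $K$th power of the old one.
\item \emph{Addition of edges.} Let $\nu$ fit the diagram, and take leaves which agree below $i$ and whose $i$th coordinates are distinct and pairwise nonadjacent. Then they can all be joined by edges of height $i$, with some colors, and with new labels arbitrarily close to those of $\nu$. Indeed, Corollary~\ref{cor:transfer} gives a fitting family near $\nu$ with positive limit probability. Under it, two given rows are equal with probability tending to zero. So one of the finitely many colorings of the new edges has positive limit probability.
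\end{itemize}

A \emph{context} $C$ is a positive diagram with a distinguished leaf $\lambda$ and a \emph{base} $B$. The base contains all vertices below layer $i$ and none of $\lambda_i,\dots,\lambda_h$. We require that, under some fitting family, $\lambda_i$ is independent of $B\cap U_i$. Let $C[K]$ be the duplication over $B$ with copies indexed by a set $K$. It has the following property.
\begin{itemize}
\item[$(*)$] Any family of laws of full support on the copies of $\lambda_i$ extends to a family fitting $C[K]$.
\end{itemize}
Indeed, sample $B\cap U_i$ independently of these vertices, and then sample the rest of each copy from its conditional distribution.

\begin{claim}\label{claim:clique}
For every context $C$ there is $d<2$ such that the distinguished leaves of $C[T_i^d]$ can all be joined by edges of height $i$ and color $d$, with admissible labels, giving a positive diagram.
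\end{claim}

Here labels are required to be admissible at every $x\in X_i^1$, or at its image in $X_i^0$ if $d=0$. The same convention applies to windows.

\begin{proof}
List the pairs from $T_i^0$ as $e_1,e_2,\dots$. Call $C$ \emph{$m$-rich} if a positive diagram can be obtained from $C[T_i^0]$ by adding edges of color $0$ on $e_1,\dots,e_m$, with labels in their windows. We prove by induction on $m$ that every context is $m$-rich or satisfies the claim with $d=1$. By Lemma~\ref{lem:windows}(1), this is enough. The case $m=0$ is duplication.

Assume the statement for $m$, and let $C$ be a context for which $d=1$ fails. Write $e_{m+1}=\{s,t\}$. A \emph{$k$-web} is a duplication of $C$ with the following additional structure. There are $k$ \emph{main} distinguished leaves $\lambda^1,\dots,\lambda^k$. Each pair $a<b$ has its own \emph{link}, consisting of $|T_i^0|-2$ further copies of $C$. The distinguished leaves of the link, together with $\lambda^a$ and $\lambda^b$ in the roles of $s$ and $t$, carry the edges $e_1,\dots,e_m$, with color $0$ and labels in their windows.

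Consider a family of laws of full support on $\lambda^1_i,\dots,\lambda^k_i$ with labels of norm at most $\gamma/4$. It extends to a family fitting the web. Indeed, by Lemma~\ref{lem:windows}(1), the law of each main pair extends to the distinguished leaves of its link. Sample the links conditionally independently, and apply $(*)$. In particular, start with independent main vertices. Then $\lambda^k_i$ is independent of the layer-$i$ vertices of the $(k-1)$-web on the first $k-1$ main leaves, where the $0$-web is $B$. So a positive $k$-web is a context $C'$, with distinguished leaf $\lambda^k$ and this smaller web as its base.

The outcome $d=1$ for $C'$ would give the same outcome for $C$, by deletion. Hence $C'$ is $m$-rich. In the diagram witnessing this, keep the copies of $C'$ indexed by $s$ and $t$. From each other copy of $C'$, keep only the copy of $C$ containing the distinguished leaf. The result is a positive $(k+1)$-web. Since $C$ is a $1$-web, there is a positive $|T_i^1|$-web.

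Index its main leaves by $T_i^1$. By Lemma~\ref{lem:windows}(2), it is fitted by a family whose labels on the main vertices are admissible and lie in the windows of $e_{m+1}$. Both conditions are open. So we may join all the main leaves while keeping both conditions and positivity. As $d=1$ fails for $C$, some new edge has color $0$. This edge and its link show that $C$ is $(m+1)$-rich.
\end{proof}

\noindent\emph{Stage $i$.}
Apply the claim in turn to each leaf $\lambda$ present at the start of the stage, with all vertices other than $\lambda_i,\dots,\lambda_h$ as base. This replaces $\lambda_i$ by a group of vertices indexed by some $T_i^d$. Labels between different groups remain zero. So a product of laws over the groups fits, and we have a context at each application.

Now fix a small $\tau\le1/|U_i|$. By admissibility, the diagram is fitted by a family $N_\tau\nu^0$, where each $\nu^0_x$ is a product of valid laws over the groups. By Corollary~\ref{cor:transfer}, some fitting family $N_\tau\nu^0+\Delta$, with $\Delta$ arbitrarily small, gives positive limit probability. Fix such a family in layer $i$, with $\Delta$ as small as the next paragraph requires. This ends the stage.

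\smallskip\noindent\emph{Removing the noise.}
In each layer, let $\hat\Omega=\Omega\cup\{\circ\}$ and $\hat\mu=(1-\tau)\delta_\circ+\tau\mu$. Generate a column from two independent words: a word $v$ of law $\nu^0_x$, and a \emph{noise word} $b\in\hat\Omega^U$. The entry in row $u$ is $v_u$ if $b_u=\circ$, and $b_u$ otherwise. Regard $\Delta_x$ as a signed measure on $\hat\Omega^U$. If $b$ has law $\hat\mu^U+\Delta_x$, then the column has the law $N_\tau\nu_x^0+\Delta_x$ fixed above. With $R$ now referring to $\hat\mu$, this law of $b$ is $R\pi'_x$, where $\pi'_x=\hat\mu^U+R^{-1}\Delta_x$. For small $\Delta$, this $\pi'_x$ is an $H$-independent law.

There is also a pairwise independent law $\pi$ under which at most two entries differ from $\circ$. Let the set of these entries be any given pair with probability $\tau^2$, any given singleton with probability $\tau-(|U|-1)\tau^2$, and empty otherwise. Fill it with independent samples of $\mu$. Under $R\pi$, at most four entries differ from $\circ$.

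Averaged over the words $v$, realization is a test on the noise matrices. Let $P_n(t)$ be its expectation under the laws $M_t(\pi,\pi'_x)$ in the $n$th counterexample. By Theorem~\ref{thm:analytic}, $\lim_\Ucal P_n$ is holomorphic on $\Ocal$. It is positive at $1$, so it has a nonzero Taylor coefficient at $0$, say of order $E$. Fix $n\ge E$ such that the same coefficient of $P_n$ is nonzero. If $M$ is the total number of entries, then
\[
P_n(t)=\sum_Dt^{|D|}(1-t)^{M-|D|}P_{n,D},
\]
where $P_{n,D}$ is the probability of realization given that the word drawn from $\pi'_x$ is selected at exactly the entries in $D$. Hence $P_{n,D}>0$ for some $D$ with $|D|\le E$.

We obtain a realization in which, outside $E$ columns, the column of each group differs from a valid one in at most four places. Within a group the rows are distinct, so they define an $E$-embedding. The tuples assigned to the leaves form a set $Y$ as in the theorem. This contradicts the choice of the $n$th counterexample.
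\end{proof}

\section{A Ramsey theorem for finite trees}\label{sec:trees}

Fix an integer $n\ge1$, called the \emph{order}, and let $Q=8^{2n+1}$. List the binary strings of length at most $4n$ so that each $\zeta$ is followed first by the extensions of $\zeta1$ and then by those of $\zeta0$. If $\zeta$ has position $r$ in the list, where $\varepsilon$ has position $0$, put
\[
\ell_\zeta=Q^r,\qquad g_\zeta=Q\ell_\zeta/2.
\]
Let $N=4\max_\zeta g_\zeta$.

Given integers $w_0<\dots<w_i$, called \emph{times}, with $N\le i<2N$, let $X_\zeta=2^{[w_0,w_{i-\ell_\zeta})}$. All maps between these sets are restrictions. Put $p_\varepsilon=1/2$ and $T_\varepsilon=S(X_\varepsilon,p_\varepsilon)$. For $|\zeta|<4n$, \emph{step $\zeta$} is $(p_\zeta,X_{\zeta0},X_{\zeta1})$, and its targets define $T_{\zeta d}=S(X_{\zeta d},p_{\zeta d})$. The number $p_\zeta$ is determined by the sets $X_{\xi0}$ with $\xi1\preceq\zeta$, and these strings $\xi0$ come after $\zeta$ in the list. Therefore:
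\begin{equation}\label{eq:depend}
\text{$T_\zeta$ depends only on the times up to $w_{i-\ell_\zeta}$, and step $\zeta$ only on those up to $w_{i-2g_\zeta}$.}
\end{equation}
An \emph{$\eta$-copy} is the range of a composition $T_\eta\to\dots\to T_\varepsilon$ in which each map $T_{\zeta d}\to T_\zeta$ is a $w_{i-g_\zeta}$-embedding.

For given $w$, only finitely many orders satisfy $2N\le w$, and they have only finitely many sets $T_\zeta$ and steps determined by times at most $w$. So we can fix an increasing function $\Gamma$ such that $\Gamma(w)\ge2^{w^2}$, $\Gamma(w)\ge|T_\zeta|^w$ for each of these sets, and Theorem~\ref{thm:ramsey} holds with $E=\Gamma(w)$ for any list of at most $w$ of these steps and any $r\le w$.

\begin{definition}
Let $k\le n$. A \emph{$k$-tree} of order $n$ is a finite rooted tree with all leaves at depth $2N$, with the following data. Each node $\rho$ has a time $w(\rho)$, and each leaf $t$ has a nonempty \emph{phase} $[w(t),w^+(t))$. We write $w_j$ for the time of the ancestor at depth $j$ of the node under discussion.
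\begin{enumerate}
\item $w_0\ge2N$ and $w_{j+1}\ge\Gamma(w_j)$.
\item The children of a node are linearly ordered, and all phases below a child end no later than the time of the next child.
\item The children of a node of depth $i\in[N,2N)$ are indexed by distinct elements of its set $T_\varepsilon$.
\item There are a string $\eta$ of length $4k$ and a set $D\subseteq[N,2N)$ with $|D|\ge N/8^k$ such that the children of each node with depth in $D$ form an $\eta$-copy. Every other internal node has one child.
\end{enumerate}
\end{definition}

At a node of depth $i\in[N,2N)$, item (1) gives $|X_\zeta|>w_{i-g_\zeta}$. This will ensure the hypothesis $|Z_i|>E$ in each use of Theorem~\ref{thm:ramsey}.

\begin{lemma}\label{lem:pigeon}
At a node of depth $i$, if $|\zeta|<4n$ and a $\zeta$-copy is colored with at most $w_{i-g_\zeta-1}$ colors, then it contains a monochromatic $\zeta0$-copy.
\end{lemma}

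\begin{proof}
Pull the coloring back to $T_\zeta$ and apply Theorem~\ref{thm:ramsey} with $h=1$ and $f=0$. By \eqref{eq:depend}, we can take $E=\Gamma(w_{i-g_\zeta-1})\le w_{i-g_\zeta}$. Targets have at least two elements, so $d=0$.
\end{proof}

\begin{theorem}\label{thm:trees}
Let $\Tcal$ be a $k$-tree of order $n>k$, and let $f:[\Nb]^2\to2$. For each leaf $t$, let $B_t$ be a subset of its phase, some of whose nonempty subsets are called adequate. Suppose that every partition of $B_t$ into $\Gamma(w(t))^2$ classes has an adequate class. Then there are a color $d$, a $(k+1)$-tree $\Tcal'\subseteq\Tcal$, a leaf $t^*$ of $\Tcal$ later than all leaves of $\Tcal'$, and adequate sets $B'_t\subseteq B_t$, such that $f$ has value $d$ on $B'_t\times B'_{t'}$ for all distinct $t,t'$ among $t^*$ and the leaves of $\Tcal'$.
\end{theorem}

\begin{proof}
Let $\eta$ and $D$ belong to $\Tcal$. We shrink the tree four times. Two leaves \emph{split at $j$} if their last common ancestor has depth $j$. A depth greater than $2N$ is read as $2N$.

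\smallskip\noindent\emph{First shrinking.}
Partition $B_t$ according to the colors of its elements with the integers below $w(t)$. There are at most $\Gamma(w(t))$ classes. So we may replace $B_t$ by a class all of whose partitions into $\Gamma(w(t))$ parts have an adequate part. For $x<w(t)$, write $f(x,t)$ for the common color of $x$ with the elements of $B_t$.

Let $L=g_\eta+2$. Working from the leaves towards the root, we arrange that $f(\cdot,t)\uh w_{i-L}$ is the same for all leaves $t$ below a given node of depth $i\ge N$. If this has been done for the children, then each child determines this restriction. There are at most $2^{w_{i-L}}\le w_{i-g_\eta-1}$ possibilities, so for $i\in D$ we can apply Lemma~\ref{lem:pigeon}. The sets of children are now $\eta0$-copies.

Suppose $t'$ precedes $t$, they split at $j$, and $x\in B_{t'}$. Then $x<w_{j+1}(t)$. So $f(x,t)$ depends on $t$ only through its ancestor at depth $j+1+L$.

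\smallskip\noindent\emph{Second shrinking.}
The \emph{$j$-signature} of $x\in B_{t'}$ is the list of the colors $f(x,t)$, over the later leaves $t$ which split from $t'$ at a depth at most $j$. Below a fixed node of depth $j+1$, all these lists are indexed by the same leaves. Since $L\le\ell_{\eta0}$, \eqref{eq:depend} and the choice of $\Gamma$ show that a node of depth $j'$ has at most $\Gamma(w_{j'})$ descendants at depth $j'+1+L$. So the number of possible $j$-signatures is at most
\[
2^{(j+1)\Gamma(w_j)}\le2^{w_{j+1}^2}\le\Gamma(w_{j+1}).
\]

Choose an adequate set $B'_t\subseteq B_t$ on which the $(2N-1)$-signature is constant. Let $h=g_{\eta0}+3$. Working again towards the root, make the $(i-h)$-signature constant below each node of depth $i\ge N$. Lemma~\ref{lem:pigeon} applies, because $\Gamma(w_{i-h+1})\le w_{i-g_{\eta0}-1}$. The sets of children are now $\zeta$-copies, where $\zeta=\eta00$.

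Any two leaves now have a color, namely the constant value of $f$ on $B'_{t'}\times B'_t$. Since $L+1\le h$,
\begin{equation}\label{eq:local}
\text{the color of two leaves which split at $j$ depends only on their ancestors at depth $j+h$.}
\end{equation}

\smallskip\noindent\emph{Third shrinking.}
Divide the depths into blocks $[ah,(a+1)h)$. Keep the blocks with $a$ even or those with $a$ odd, whichever contain more of $D$. Remove the other depths from $D$, keeping one child of each node at those depths.

Let $\rho$ be a node at the first depth $ah$ of a kept block meeting $D$. Since $h\le\ell_\zeta$, all descendants of $\rho$ at a depth $i\in D$ in the block have the same set $T_\zeta$ and the same step $\zeta$, by \eqref{eq:depend}. Through the embeddings, the descendants of $\rho$ at depth $(a+1)h$ are thus identified with the product of these sets $T_\zeta$, respecting initial segments. The next block contains no splitting. So by \eqref{eq:local}, the colors of pairs of leaves induce a coloring of the pairs of this product.

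Apply Theorem~\ref{thm:ramsey} to it. By \eqref{eq:depend}, and since $h+1\le g_\zeta$, we can take
\[
E=\Gamma(w_{(a+1)h-2g_\zeta})\le w_{ah-g_\zeta}.
\]
Do this for every such $\rho$, working from the root towards the leaves. Each node with depth in $D$ now has a color $d$, which is the color of all pairs of leaves splitting there, and its children form a $\zeta d$-copy.

\smallskip\noindent\emph{Fourth shrinking.}
Working towards the root, color each child of a node by the sequence of colors of the nodes at and below that child, which by induction is the same on all its branches. There are at most $2^{2N}\le w_1$ such sequences, so Lemma~\ref{lem:pigeon} applies. Afterwards the color of a node depends only on its depth. Keep the depths of the more frequent color $d$, with one child at the other depths. At least a quarter of the original set $D$ remains, and the sets of children at these depths are $\eta00d0$-copies.

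Finally, take two children of the unique node at the least remaining depth of $D$. Let $\Tcal'$ consist of the branches through the earlier child, and let $t^*$ be a leaf below the later one. The original set $D$ had at least $8$ elements, so $|D|/4-1\ge|D|/8$, and $\Tcal'$ is a $(k+1)$-tree.
\end{proof}

\section{A difficult instance of the Ordered Variable Word theorem}\label{sec:instance}

A \emph{parameter} $\alpha$ consists of an order $n$, an integer $m$, and a linear map $\Fb_2^m\to\Fb_2^{[N,2N)}$, also written $\alpha$. Let $V$ be an ordered variable word over $\Fb_2=\{0,1\}$. Give arbitrary values to the variables lying in $[0,m)$, and the value $0$ to the others. If $\alpha$ takes every value on the resulting words of length $m$, we say that $\alpha$ is \emph{full on $V$}.

For any order and any finitely many ordered variable words, some parameter of that order is full on all of them. Indeed, if $l$ variables of $V$ lie in $[0,m)$, a uniformly random linear map fails to be full on $V$ with probability at most $2^{N-l}$.

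We define a $\Gamma$-computable coloring $c:2^{<\omega}\to\Fb_2$ by a finite injury construction. There is one strategy for each parameter $\alpha$ and index $e$, and the strategies are listed in order of priority. A \emph{run} of the strategy $(\alpha,e)$ builds a $0$-tree of the order of $\alpha$, by depth-first search. Each move enters the next node, whose time is the current stage. The times already chosen determine the set $T_\varepsilon$ indexing its children. The phase of a leaf ends at the next move, and after the last leaf there is one final move.

A strategy with no current run is \emph{ready} to enter a root at any stage $s\ge\max(m,2N)$. If its run is unfinished and its last move was at stage $w$, it is ready at stage $s$ when $s>\Gamma(w)$ and $\Phi_e^\Gamma(w)$ halts within $s$ steps with a value less than $s$. A strategy whose run is finished is not ready. At stage $s$, the first ready strategy among the first $s$ moves, and all runs of lower priority are cancelled. A run has finitely many moves, so by induction every strategy moves finitely often. If $\Phi^\Gamma_e$ is total, the strategy $(\alpha,e)$ therefore finishes a run.

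Let $u\in2^s$. Suppose that after stage $s$ a strategy $(\alpha,e)$ is at a leaf. For $N\le i<2N$, let $y_i$ be the index of the ancestor of this leaf at depth $i+1$. The strategy then contributes the term
\begin{equation}\label{eq:term}
\sum_{i=N}^{2N-1}\alpha(u\uh m)_i\cdot\big[\,y_i(u\uh[w_0,w_{i-1}),1)=1\,\big].
\end{equation}
Let $c(u)$ be the sum of these terms in $\Fb_2$.

\begin{definition}
A $k$-tree is \emph{played by $\alpha$} if its nodes, with their times, indices and complete phases, all occur in one run of a strategy $(\alpha,e)$. The run need not be finished. The tree \emph{escapes} a function $b$ if $b(w(t))<w^+(t)$ for each of its leaves $t$.
\end{definition}

Thus every $\Gamma$-computable function is escaped by a $0$-tree played by $\alpha$, for every $\alpha$.

\begin{theorem}\label{thm:instance}
Let $V$ be an ordered variable word, and let $b_V(w)$ be the least $s$ such that $[w,s]$ contains $w+1$ levels of $V$. Suppose that $\alpha$ is full on $V$ and that some $k$-tree played by $\alpha$ escapes $b_V$. Then for some $l$, the coloring $c$ is not constant on $\{V(\bar a):\bar a\in2^l\}$.
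\end{theorem}

\begin{proof}
Let $n$, $\eta$ and $D$ belong to the tree. We first find $i\in D$ such that
\begin{equation}\label{eq:gaps}
D\cap[i-g_\zeta,i-\ell_\zeta)\ne\emptyset\qquad\text{for every }\zeta\preceq\eta.
\end{equation}
Fix $\zeta$ and divide $[N,2N)$ into intervals of length $g_\zeta$. Two elements of $D$ in the same interval which both fail the condition for $\zeta$ are at distance at most $\ell_\zeta$. So at most $(\ell_\zeta+1)N/g_\zeta\le4N/Q$ elements fail it. Since $4(4n+1)N/Q<N/8^n\le|D|$, the required $i$ exists.

Let $\rho$ be the node of depth $i$ reached by always taking the last child. Times and sets $X_\zeta$ now refer to $\rho$. If $j\in D$ and $j<i$, the ancestor of $\rho$ at depth $j$ has an earlier child. So $[w_j,w_{j+1})$ contains a phase, and at least $w_j$ variables of $V$ lie in it. By \eqref{eq:gaps}, for each $\zeta\preceq\eta$, at least $w_{i-g_\zeta}$ variables lie in $[w_0,w_{i-\ell_\zeta})$.

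Call a variable \emph{inner} if it lies in $[w_0,w_i)$. Give independent uniform values to the inner variables and $0$ to the others. This gives a random point of each $X_\zeta$, $\zeta\preceq\eta$. With $w=w_{i-g_\zeta}$, this point takes each value with probability at most $2^{-w}$. Fix the embeddings which make the children of $\rho$ an $\eta$-copy. For $\zeta\prec\eta$, the point is exceptional for the embedding into $T_\zeta$ with probability at most $w2^{-w}$. The sum of these probabilities is at most $4nw_02^{-w_0}<1/4$. Hence there are two assignments $z,z'$ of the inner variables which are never exceptional and which give distinct points $x,x'\in X_\eta$. We also write $z,z'$ for the corresponding points of $X_\varepsilon$.

Let $e:T_\eta\to T_\varepsilon$ be the composite embedding. Follow the coordinate $(z,1)$ through its at most $4n$ factors. We get $j$ and a sign $\sigma$ such that $e(t)(z,1)=\sigma t(x,j)$ for all but at most $16n$ of the $t$ with $t(x,j)\ne0$. Similarly we get $j'$ and $\sigma'$ for $z'$. More than $32n$ elements $t\in T_\eta$ satisfy $t(x,j)=\sigma$ and $t(x',j')=-\sigma'$, since we may add one further nonzero entry over any third point of $X_\eta$. So $\rho$ has a child whose index $y$ satisfies
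\[
y(z,1)=1,\qquad y(z',1)=-1.
\]

Take a leaf below this child and a level $s$ of $V$ in its phase. By fullness, there are assignments $a,a'$ of the variables lying in $[0,m)$ for which $\alpha$ takes the value $0$ and the $i$th unit vector, respectively. Combine $a$ or $a'$ with $z$ or $z'$, and set all remaining variables to $0$. This gives four words of length $s$ of the form $V(\bar a)$. Their sum is zero, and they agree from position $w_i$ on. We add their colors, one strategy at a time.

For the strategy which played the tree, \eqref{eq:term} vanishes on the two words using $a$. On the other two it takes the values $1$ and $0$. So this strategy contributes $1$. A strategy of higher priority has not moved between stages $w_0$ and $s$, so its term depends only on $u\uh w_0$. It does not depend on the inner variables, and contributes $0$. A run of lower priority began after the start of the current phase, hence after $w_i$. So the brackets in its term are the same for the four words, and it contributes $0$ by linearity of its parameter. The four colors have sum $1$, and therefore are not all equal.
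\end{proof}

\section{A model of Ramsey's theorem for pairs}\label{sec:model}

\begin{definition}
Let $Z\ge_T\Gamma$. For a parameter $\alpha$ of order at least $k$, the set $Z$ is \emph{$(k,\alpha)$-tame} if every $Z$-computable function is escaped by a $k$-tree played by $\alpha$. It is \emph{$k$-tame} if, for every $n$ and any finitely many ordered variable words, it is $(k,\alpha)$-tame for some $\alpha$ of order at least $n$ which is full on all these words. It is \emph{tame} if it is $k$-tame for some $k$.
\end{definition}

The oracle $\Gamma$ is $0$-tame. By Theorem~\ref{thm:instance}, no tame set computes a solution to $c$.

We use the hyperimmune-free basis theorem of Jockusch and Soare~\cite{JS}: every infinite $Z$-computable binary tree has a path $P$ such that every $P\oplus Z$-computable function is dominated by a $Z$-computable one. If $Z$ is $k$-tame, then so is $P\oplus Z$. By iteration, $Z$ belongs to a countable $\omega$-model of $\wkl$ in which every function is dominated by a $Z$-computable one.

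\begin{theorem}\label{thm:preserve}
If $Z$ is tame, every $Z$-computable coloring $f:[\Nb]^2\to2$ has an infinite homogeneous set $G$ such that $G\oplus Z$ is tame.
\end{theorem}

\begin{proof}
Let $Z$ be $k$-tame, and let $\Ical$ be an $\omega$-model as above. We may assume that $\Ical$ contains no infinite homogeneous set.

A \emph{condition} is a triple $(F_0,F_1,X)$, where $X\in\Ical$ is infinite, and each $F_d$ is a finite set below $\min X$ such that $f$ has value $d$ on $[F_d]^2$ and on $F_d\times X$. An extension adds elements of $X$ to the finite sets and shrinks $X$. A sufficiently generic filter gives sets $G_d$ homogeneous for color $d$. Both are infinite. Indeed, some $x\in X$ has color $d$ with infinitely many elements of $X$, since otherwise $X\oplus Z$ would compute an infinite set homogeneous for $1-d$.

For finite $F$, we count $\Phi_e^{F\oplus Z}(w)$ as convergent only when its running time, use and output are at most $\max F$. Such computations are $Z$-decidable and persist under end extensions of $F$.

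Fix $\alpha$ of order greater than $k$ such that $Z$ is $(k,\alpha)$-tame, and fix indices $e_0,e_1$. We claim that densely many conditions force the following:
\begin{equation}\label{eq:req}
\text{for some $d$, $\Phi_{e_d}^{G_d\oplus Z}$ is partial or is escaped by a $(k+1)$-tree played by $\alpha$.}
\end{equation}
Suppose that no extension of $(F_0,F_1,X)$ forces this. A \emph{$d$-stem} is a finite subset $F$ of $X$ homogeneous for color $d$. It \emph{succeeds by stage $w$} if some $(k+1)$-tree played by $\alpha$ satisfies
\[
\Phi_{e_d}^{(F_d\cup F)\oplus Z}(w(t))\downarrow<w^+(t)\le w
\]
for all its leaves $t$. Call a nonempty finite set $B\subseteq X\cap[w,\infty)$ \emph{$w$-adequate} if, for each $d$ and each $d$-stem $F\subseteq[0,w)$ such that $f$ has value $d$ on $F\times B$:
\begin{enumerate}
\item $F$ does not succeed by stage $w$;
\item $\Phi_{e_d}^{(F_d\cup F\cup F')\oplus Z}(w)$ converges for some $d$-stem $F'\subseteq B$.
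\end{enumerate}
This property is $X\oplus Z$-decidable and is preserved when $B$ is enlarged within $X\cap[w,\infty)$.

Every infinite set $Y\in\Ical$ with $Y\subseteq X\cap[w,\infty)$ has a $w$-adequate subset. To see this, shrink $Y$ so that $f(x,\cdot)$ is constant on it for each $x<w$. For each $d$-stem $F\subseteq[0,w)$ having color $d$ with $Y$, adding $F$ to $F_d$ and taking $Y$ as reservoir gives an extension. This extension does not force \eqref{eq:req}. So (1) holds, and (2) holds for some $F'\subseteq Y$. Any nonempty finite subset of $Y$ containing these finitely many sets $F'$ is $w$-adequate.

It follows that there is a finite set $B_w\subseteq X\cap[w,\infty)$ all of whose partitions into $\Gamma(w)^2$ classes have a $w$-adequate class. Otherwise weak K\"onig's lemma in $\Ical$ would give a finite partition of $X\cap[w,\infty)$ with no $w$-adequate set inside a class, and one class would be infinite. We can find $B_w$ computably in $X\oplus Z$. So $w\mapsto\max B_w$ is dominated by a $Z$-computable function, and is escaped by a $k$-tree $\Tcal$ played by $\alpha$.

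Apply Theorem~\ref{thm:trees} to $\Tcal$ and the sets $B_{w(t)}$, obtaining $d$, $\Tcal'$, $t^*$ and the sets $B'_t$. Go through the leaves $t$ of $\Tcal'$ in order, starting with the empty stem. At each leaf, the stem built so far lies below $w(t)$ and has color $d$ with $B'_t$. By (2), we can extend it inside $B'_t$ so that the computation on input $w(t)$ converges. Its value is at most $\max B'_t<w^+(t)$. The final stem therefore succeeds by stage $w(t^*)$. But it has color $d$ with $B'_{t^*}$, contradicting (1). This proves the claim.

Take a filter meeting all these dense sets. Since \eqref{eq:req} holds for every pair $e_0,e_1$, for each $\alpha$ as above one of the sets $G_d\oplus Z$ is $(k+1,\alpha)$-tame. Suppose that neither is $(k+1)$-tame. Each failure is witnessed by a lower bound on the order and finitely many ordered variable words. As $Z$ is $k$-tame, it is $(k,\alpha)$-tame for some $\alpha$ of order greater than $k$ which satisfies both bounds and is full on all these words. This is a contradiction.
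\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using Theorem~\ref{thm:preserve} and the hyperimmune-free basis theorem, build tame sets $\Gamma\equiv_TZ_0\le_TZ_1\le_T\cdots$ such that every instance of $\rt^2_2$ or of weak K\"onig's lemma computable in some $Z_i$ has a solution computable in some $Z_j$. The sets computable in some $Z_i$ form an $\omega$-model of $\wkl+\rt^2_2$. By induction on $r$, it satisfies $\rt^2_r$ for every $r$. It contains $c$. By Theorem~\ref{thm:instance}, every ordered variable word in it has a level on which $c$ is not constant.
\end{proof}

The proof of Theorem~\ref{thm:instance} uses the fact that a variable ends before the next one begins. It therefore does not apply to the statement $\mathsf{VW}(2,2)$ of~\cite{MS,LMP}, in which each variable occurs finitely often but the variables may interleave. We leave two questions.

\begin{question}
Does every $\omega$-model of $\wkl+\rt^2_2$ satisfy $\mathsf{VW}(2,2)$?
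\end{question}

\begin{question}
Does $\ovw(2,2)$ imply $\ovw(3,2)$ over $\wkl+\rt^2_2$?
\end{question}

\end{document}
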